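\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rind}{\widehat R_{\mathrm{ind}}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{The Order of Magnitude of the Induced Size--Ramsey Number\\ of an Odd Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

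\begin{abstract}
We determine the $k$-colour induced size--Ramsey number of long odd cycles up to absolute constant factors. If $k\ge2$ and $n$ is odd and sufficiently large, then
\[
\Rind(C_n;k)=\Theta\!\left(\frac{4^kk^2}{\log k}\right)n .
\]
This sharpens both sides of the estimate $e^{\Theta(k)}n$ of Wang and Wang. For even $n$, our method gives $O(k^2\log^2k/\log\log k)\,n$, which proves the upper bound in a conjecture of the same authors.

The upper bounds come from an embedding theorem for induced cycles of prescribed length in subgraphs of a sparse random graph. The lower bound comes from a vertex partition in which every part is either independent or has small independence number.
\end{abstract}

\section{Introduction}

Odd holes, that is, induced odd cycles of length at least five, are closely tied to colouring. They and their complements are the only obstructions to perfection~\cite{CRST}, and a graph without them has chromatic number bounded in terms of its clique number~\cite{SS}. Here we ask how many edges it takes to force a monochromatic odd hole of a given length.

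The \emph{size--Ramsey number} $\widehat R(H;k)$ is the least number of edges in a graph $G$ that contains a monochromatic copy of $H$ however its edges are coloured with $k$ colours. If the copy must also be an induced subgraph of $G$, we obtain the \emph{induced size--Ramsey number} $\Rind(H;k)$.

In the ordinary setting, the dependence on $k$ is known for long paths and long even cycles. Both have size--Ramsey number $\Theta(k^2\log k)n$, by results of Beke, Li and Sahasrabudhe~\cite{BLS} and of Wang and Wang~\cite{WWeven}. Odd cycles are much more expensive. For large odd $n$, Javadi and Miralaei~\cite{JM} showed that $\widehat R(C_n;k)\ge2^{k-1}n$, and Brada\v c, Dragani\'c and Sudakov~\cite{BDS} showed that $\widehat R(C_n;k)\le e^{O(k)}n$.

In the induced setting, Haxell, Kohayakawa and \L uczak~\cite{HKL} proved that $\Rind(C_n;k)$ is linear in $n$, with a constant of tower type in $k$. This was reduced in~\cite{BDS} to $O(k^{102})n$ for even $n$ and to $e^{O(k\log k)}n$ for odd $n$. Recently, Wang and Wang~\cite{WW} obtained $\Rind(C_n;k)=e^{\Theta(k)}n$ for large odd $n$. Their proof passes through a gadget with up to $2\cdot 2^{144k}$ edges, so it leaves the base of the exponential far from the lower bound of $2$.

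Our main result identifies the base, together with all the lower-order factors.

\begin{theorem}\label{thm:odd}
There are absolute constants $c,C>0$ such that, for every $k\ge2$ and every odd $n\ge n_0(k)$,
\[
c\,\frac{4^kk^2}{\log k}\,n\le \Rind(C_n;k)\le C\,\frac{4^kk^2}{\log k}\,n .
\]
\end{theorem}

Our method also applies to even cycles. Wang, Wang and Yu have announced that $\Rind(P_n;k)=k^2(\log k)^{2+o_k(1)}n$ for large $n$ (see~\cite[Section~5]{WWeven}), which led to the following conjecture.

\begin{conjecture}[\cite{WWeven}]\label{conj:even}
If $n$ is even and large in terms of $k$, then $\Rind(C_n;k)=k^2(\log k)^{2+o_k(1)}n$.
\end{conjecture}

We prove its upper bound. The lower bound would follow from the announced result for paths, which we do not use.

\begin{theorem}\label{thm:even}
There is an absolute constant $C$ such that, for every $k\ge3$ and every even $n\ge n_0(k)$,
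\[
\Rind(C_n;k)\le C\,\frac{k^2\log^2k}{\log\log k}\,n .
\]
\end{theorem}

The host graphs of~\cite{BDS,WW} are assembled from copies of a gadget that forces a short odd hole. We use no gadget. Our host is a random graph of average degree $\Theta(k2^k)$, and the length of the cycle is controlled by the mixing of non-backtracking walks. We first find an induced forest of long paths and then link these paths. This order of construction is familiar from work on holes in random graphs~\cite{Luczak,DGK}, and the proof outlined in~\cite{WWeven} for paths also joins long non-backtracking walks by short ones. Three further ingredients are needed here: a way to gain the factor $\log k$ inside an arbitrary colour class, a way to link the paths when they dominate almost all of that class, and exact control of the length and its parity.

For the lower bound we combine a theorem of Alon and Sudakov~\cite{AS} with an exchange argument for maximum independent sets, of the kind used by Fox, Lee and Sudakov~\cite{FLS}. A version of the same exchange, applied to maximum induced forests, supplies the factor $\log k$ in the upper bound.

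\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:host} introduces the host graph, states the embedding theorem and collects tools on expansion. We construct induced forests in Section~\ref{sec:forest} and link them into cycles in Section~\ref{sec:link}. The upper bounds are deduced in Section~\ref{sec:upper}. Logarithms are natural, and we do not optimise constants.

\section{Proof overview of Theorem~\ref{thm:odd}}\label{sec:overview}

An optimal host has about $2^knk/\log k$ vertices and average degree about $k2^k$.

\medskip
\noindent\textbf{Step 1: Harmless sets.}
Using $k-1$ bipartite colour classes, we can colour all edges between the parts of any partition into $2^{k-1}$ sets. For the lower bound it is therefore enough to find such a partition with no induced $C_n$ inside a part. The Alon--Sudakov theorem provides parts of size $\Omega(nk/\log k)$, which settles the case of few vertices. A graph with more vertices has smaller degrees, and the exchange argument then provides larger parts.

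\medskip
\noindent\textbf{Step 2: Induced forests.}
For the upper bound, let $G$ be a random graph with $N$ vertices and average degree $D$, and let $H\subseteq G$ have minimum degree at least $1000\log D$. A greedy choice of paths in $H$ gives an induced forest on $\Omega(N/D)$ vertices. To do better, we take a largest forest and discard a few of its paths at random. The vertices that become undominated behave locally like a random subset, so induction finds a large forest among them. Maximality then forces the original forest to have $\Omega(N\log\log D/D)$ vertices.

\medskip
\noindent\textbf{Step 3: Linking.}
The forest is chosen so that it leaves some expander $X\subseteq H$ undominated. After discarding half of the paths at random, most of the others have many short routes to $X$. We use these routes to chain the paths together, and close the cycle by a walk of prescribed length in $X$. If $H$ is far from bipartite, both parities are available.

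\medskip
\noindent\textbf{Step 4: Intersecting bipartitions.}
If no colour contains an induced $C_n$, then the core of every colour class is nearly bipartite. Intersecting these bipartitions gives a large set spanning too few edges for a random graph. A vertex that misses $t$ cores contributes $O(kt)$ edges, but it is also $2^t$ times as likely to lie in the intersection. This is why $D=O(k2^k)$ suffices.

\section{The lower bound}\label{sec:lower}

In this section $k$ is sufficiently large and $n$ is odd and large in terms of $k$. This is enough, since $\Rind(C_n;k)\ge n$ covers bounded $k$. Set $q=2^{k-1}$ and $t=\lfloor n/2\rfloor$.

\begin{defn}
A vertex set is \emph{harmless} if it is independent or contains no independent set of size $t$.
\end{defn}

Since $\alpha(C_n)=t$, a harmless set contains no induced $C_n$.

\subsection{Two lemmas on independent sets}

\begin{lemma}[\cite{AS}, Theorem~2.2]\label{lem:AS}
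There is an absolute constant $c_0>0$ with the following property. Let $4\le2t\le s<N/2$. If every $s$ vertices of an $N$-vertex graph $G$ contain an independent set of size $t$, then $\alpha(G)\ge c_0t\log(N/s)/\log(s/t)$.
\end{lemma}

Taking $s=tk^3$, we obtain an absolute constant $c_1\in(0,1)$ such that $a=\lceil c_1tk/\log k\rceil$ has the following property.
\begin{itemize}
\item[$(\ast)$] Every graph on at least $t2^{k/2}$ vertices has a harmless set of size $tk^3$ or an independent set of size greater than $a$.
\end{itemize}
Note that $\max\{t,k\}\le a\le tk$. The second lemma is a variant of an argument in~\cite{FLS}.

\begin{lemma}\label{lem:exchange}
Let $G$ have $N$ vertices, average degree $d$ and $\alpha(G)\le f$. Put $j=4f(2d+1)/N$, and suppose that $j\le a\le f$. Then there is a set $X$ with
\[
\alpha(G[X])\le a\qquad\text{and}\qquad |X|\ge\frac N4\Big(\frac a{ef}\Big)^{j}.
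\]
\end{lemma}

\begin{proof}
The set $V'$ of vertices of degree at most $2d$ has size at least $N/2$. Let $J$ be a maximum independent set of $G[V']$. If $|J|\le a$, take $X=V'$. Otherwise let $J_0$ be a uniformly random $a$-subset of $J$. Write $J_v$ for the set of vertices of $J$ equal or adjacent to $v$, and let $X=\{v\in V':J_v\subseteq J_0\}$.

An independent subset of $X$ is disjoint from $J\setminus J_0$ and sends no edge to it. So $\alpha(G[X])\le a$ by the maximality of $J$. Since $\sum_v|J_v|\le f(2d+1)$, at least $N/4$ vertices of $V'$ have $|J_v|\le j$. Such a vertex, with $|J_v|=i$, lies in $X$ with probability $\binom ai/\binom{|J|}i\ge(a/(ef))^{j}$. Taking expectations proves the lemma.
\end{proof}

\subsection{Partition into harmless sets}

\begin{lemma}\label{lem:harmless}
Let $G$ have at most $10^{-5}q^2ak$ edges and $N=yqa/8$ vertices, where $1\le y\le k$. Then $G$ has a harmless set of size at least $f=2y^{3/2}a$.
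\end{lemma}

\begin{proof}
Suppose not, so that $\alpha(G)\le f$. As $f\le tk^3$, property $(\ast)$ shows that every set of at least $t2^{k/2}$ vertices contains an independent set of size greater than $a$.

The average degree $d$ is at most $16\cdot10^{-5}qk/y$, so $2d+1\le33\cdot10^{-5}qk/y$ and
\[
j=\frac{4f(2d+1)}N\le\frac{k}{40\sqrt y}\le a .
\]
Moreover, $\log(ef/a)=\log(2ey^{3/2})\le2\sqrt y$. Lemma~\ref{lem:exchange} therefore gives a set $X$ with $\alpha(G[X])\le a$ and $|X|\ge qa\,e^{-k/20}/32\ge t2^{k/2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:odd}]
Let $G$ have at most $10^{-5}q^2ak$ edges. This bound is of order $4^kk^2n/\log k$. We partition $V(G)$ into harmless sets in four stages.

First, split the vertices of degree less than $q/4$ greedily into at most $q/4$ independent sets. At most $8e(G)/q\le kqa/8$ vertices remain.

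Second, while the number of remaining vertices is $yqa/8$ with $y\ge1$, remove a set given by Lemma~\ref{lem:harmless}. At most $1+2^{-i/2}q/16$ sets are removed while $2^i\le y<2^{i+1}$. Summing over $0\le i\le\log_2k$, this stage uses at most $q/4$ sets.

Third, while at least $t2^{k/2}$ vertices remain, use $(\ast)$ to remove a harmless set of size greater than $a$. This uses at most $q/8$ sets.

Finally, split the rest into at most $2^{k/2+1}+1\le q/4$ sets of size less than $t$.

There are at most $q$ parts in all. Label them by distinct vectors in $\{0,1\}^{k-1}$. Colour an edge between two parts by the first coordinate in which their labels differ, and give colour $k$ to the edges inside parts. The first $k-1$ colour classes are bipartite, and each component of colour $k$ lies in a harmless set. Hence there is no monochromatic induced $C_n$.
\end{proof}

\section{The host graph, expanders, and non-backtracking walks}\label{sec:host}

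This section defines the host graph and provides the tools for connecting paths inside it. In Sections~\ref{sec:host}--\ref{sec:link}, the integer $D$ exceeds a large absolute constant $D_0$, and $N$ is sufficiently large in terms of all other parameters except $n$. We set
\[
\Delta=2D,\qquad \gamma=D^{-3},\qquad g=\frac{\log N}{4\log D}.
\]
We write $e_G(A,B)$ for the number of pairs $(u,v)\in A\times B$ with $uv\in E(G)$.

\subsection{The host graph}

\begin{defn}
An $N$-vertex graph $G$ is a \emph{$D$-host} if:
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3.2em]
\item $G$ has maximum degree at most $\Delta$ and no cycle of length at most $g$;
\item every set $S$ of at most $\gamma N$ vertices spans at most $2|S|$ edges;
\item $e_G(A,B)\le16D|A||B|/N+16\max\{|A|,|B|\}\log D$ for all $A,B\subseteq V(G)$;
\item every set $U$ of at least $100N\log D/D$ vertices spans at least $D|U|^2/(8N)$ edges.
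\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:host}
There is a $D$-host on $N$ vertices.
\end{lemma}

\begin{proof}
Consider the random graph $G(N,p)$ with $p=D/N$. Property (H2) fails with probability at most
\[
\sum_{1\le s\le\gamma N}\binom Ns\binom{\lfloor s^2/2\rfloor}{2s}p^{2s}\le\sum_{1\le s\le\gamma N}\Big(\frac{e^3D^2s}{16N}\Big)^s<\frac1{10}.
\]

For (H3), let $|A|\le|B|=b$. The case $b\le\gamma N/2$ follows from (H2). For each larger $b$ there are at most $(eN/b)^{2b}\le D^{7b}$ pairs $(A,B)$. The number $Y$ of edges with one end in $A$ and the other in $B$ is binomial with mean at most $p|A||B|$. Hence $Y\ge8p|A||B|+8b\log D$ with probability at most $D^{-8b}$. Since $e_G(A,B)\le2Y$, a union bound shows that these cases of (H3) hold with probability $1-o(1)$.

By Chernoff's inequality, a set of $u\ge100N\log D/D$ vertices spans fewer than $Du^2/(6N)$ edges with probability at most $e^{-Du^2/(24N)}\le D^{-4u}$. There are at most $D^u$ sets of size $u$, so with probability $1-o(1)$ no such set exists.

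Now delete every edge with an end of degree greater than $2D$, and one edge from each cycle of length at most $g$. The expected number of deleted edges is at most $NDe^{-D/3}+2N^{1/4}$, so with probability at least $9/10$ we delete at most $N/D$ edges. The resulting graph then satisfies (H1)--(H4).
\end{proof}

Both upper bounds are consequences of the following embedding theorem, which we prove in Section~\ref{sec:link}.

\begin{theorem}\label{thm:embed}
Let $D\ge D_0$ and $\eps>0$, and let $N$ be sufficiently large. Let $G$ be a $D$-host on $N$ vertices, let $H_0\subseteq G$ be nonempty with $\delta(H_0)\ge1000\log D$, and let
\[
2\log^2N\le n\le10^{-7}\,\frac{\log\log D}{D}\,N .
\]
If $n$ is odd, assume also that $H_0$ cannot be made bipartite by deleting at most $\eps N$ edges. Then $H_0$ contains a copy of $C_n$ that is induced in $G$.
\end{theorem}

From now on $G$ is a fixed $D$-host. We write $\Gamma(S)$ for the set of vertices at distance at most one from $S$ in $G$. Two sets $S,T$ are \emph{anticomplete} if $T\cap\Gamma(S)=\emptyset$. We often identify a path, or a family of paths, with its vertex set.

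\subsection{Expanders}

For $0<\eta\le1$, a nonempty graph $X$ is an \emph{$\eta$-expander} if $e_X(S,V(X)\setminus S)\ge\eta|S|$ whenever $|S|\le v(X)/2$. By (H2), every $X\subseteq G$ with $\delta(X)\ge5$ satisfies
\begin{equation}\label{eq:small}
e_X(S,V(X)\setminus S)\ge|S|\qquad\text{for all $S\subseteq V(X)$ with }|S|\le\gamma N .
\end{equation}
In particular, if such an $X$ is nonempty, then it has more than $\gamma N$ vertices.

\begin{lemma}\label{lem:prune}
If $X\subseteq G$ and $Z\subseteq V(X)$ has size at most $\gamma N/2$, then there is a set $W\supseteq Z$ with $|W|\le2|Z|$ and $\delta(X-W)\ge\delta(X)-4$.
\end{lemma}

\begin{proof}
Assume $Z\ne\emptyset$. Start with $W=Z$ and repeatedly add a vertex of $X$ with at least five neighbours in $W$. After $|Z|$ additions we would have $2|Z|$ vertices spanning at least $5|Z|$ edges, contrary to (H2). So the process stops earlier.
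\end{proof}

\begin{lemma}\label{lem:decompose}
For every $\eps>0$ there is $\eta=\eta(D,\eps)>0$ with the following property. Every nonempty $H\subseteq G$ with $\delta(H)\ge9$ contains vertex-disjoint $\eta$-expanders $H_1,\dots,H_s$, where $1\le s\le D^3$, that have minimum degree at least $\delta(H)-4$ and together contain all but at most $\eps N$ edges of $H$.
\end{lemma}

\begin{proof}
Put $\xi_i=(10\Delta)^{i-1}\eta$, with $\eta$ so small that $4\Delta\xi_{D^3}<\min\{\eps,\gamma\}$. Take the largest $s$ for which $V(H)$ has a partition $V_1,\dots,V_s$ into parts of size at least $\gamma N$ with at most $\xi_sN$ edges of $H$ between parts. Then $1\le s\le D^3$. Apply Lemma~\ref{lem:prune} to the set of ends of these edges, obtaining $W$ with $|W|\le4\xi_sN$, and let $H_i=H[V_i\setminus W]$. Each $H_i$ is nonempty and has the required minimum degree, and at most $4\Delta\xi_sN\le\eps N$ edges are lost.

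Let $S\subseteq V(H_i)$ with $|S|\le v(H_i)/2$. If $|S|\le\gamma N$, we use~\eqref{eq:small}. Otherwise the maximality of $s$ gives $e_H(S,V_i\setminus S)>(\xi_{s+1}-\xi_s)N$. At most $4\Delta\xi_sN$ of these edges meet $W$, which leaves at least $\eta N\ge\eta|S|$.
\end{proof}

The \emph{double cover} $\widetilde H$ of $H$ is the bipartite graph on $V(H)\times\{0,1\}$ in which $(u,0)$ and $(v,1)$ are adjacent whenever $uv\in E(H)$.

\begin{lemma}\label{lem:cover}
If $H\subseteq G$ is an $\eta$-expander that cannot be made bipartite by deleting at most $\eps N$ edges, then $\widetilde H$ is a $\min\{\eta/3,\eps\eta/(2\Delta)\}$-expander.
\end{lemma}

\begin{proof}
Let $S\subseteq V(\widetilde H)$ have size at most $v(H)$, and suppose that $b$ edges leave $S$. Let $V_i$ consist of the vertices of $H$ with exactly $i$ copies in $S$. Every edge of $H$ between two different sets $V_i$ lifts to an edge leaving $S$. As $|V_2|\le v(H)/2$, we get $|V_2|\le b/\eta$. If $|V_1|\le v(H)/2$, then also $|V_1|\le b/\eta$, and so $|S|\le3b/\eta$.

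Otherwise $|V(H)\setminus V_1|\le b/\eta$. Split $V_1$ into two parts according to which copy lies in $S$. Every edge inside one of these parts lifts to an edge leaving $S$. Thus deleting at most $b+\Delta b/\eta$ edges makes $H$ bipartite, and so $2\Delta b/\eta>\eps N\ge\eps|S|$.
\end{proof}

\subsection{Non-backtracking walks}

An \emph{arc} is an edge with a direction. In one \emph{step}, the non-backtracking random walk on a graph $X$ moves from an arc $uv$ to a uniformly random arc $vw$ with $w\ne u$. Let $P_t(a,b)$ be the probability of moving from $a$ to $b$ in $t$ steps. This matrix is doubly stochastic. If $X$ is connected and bipartite, its arcs form two \emph{classes} of size $e(X)$, according to the side containing the tail, and the walk alternates between them.

The next lemma is a bipartite version of a result of Anantharaman~\cite{An}. We include a proof.

\begin{lemma}\label{lem:mix}
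For every $\eta>0$ there is $\theta=\theta(\eta,\Delta)<1$ with the following property. Let $X$ be a bipartite $\eta$-expander with all degrees in $[3,\Delta]$. Let $\cS,\cT$ be sets of arcs that lie in the same class if $t$ is even, and in opposite classes if $t$ is odd. Then
\[
\Big|\sum_{a\in\cS,\,b\in\cT}P_t(a,b)-\frac{|\cS||\cT|}{e(X)}\Big|\le\theta^{t-1}\sqrt{|\cS||\cT|}.
\]
\end{lemma}

\begin{proof}
For a function $f$ on arcs, let $\bar f(v)$ be its average over the arcs with tail $v$, and let $f^\circ(vw)=f(vw)-\bar f(v)$. The transition matrix $B$ satisfies
\begin{equation}\label{eq:B}
(Bf)(uv)=\bar f(v)-\frac{f^\circ(vu)}{d(v)-1},\qquad\text{and hence}\qquad\|Bf\|_2^2\le\|f\|_2^2-\tfrac34\|f^\circ\|_2^2 .
\end{equation}
Let $A,A'$ be the sides of $X$. Suppose that $f$ is supported on arcs with tail in $A$, has sum zero, and has norm one. Put $f_1=Bf$ and $\|B^2f\|_2^2=1-\zeta$. By~\eqref{eq:B}, $\|f^\circ\|_2^2+\|f_1^\circ\|_2^2\le4\zeta/3$.

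Define $\psi=\bar f$ on $A$ and $\psi=\bar f_1$ on $A'$. For an edge $uv$ with $u\in A'$, the identity in~\eqref{eq:B} gives $|\psi(u)-\psi(v)|\le|f_1^\circ(uv)|+|f^\circ(vu)|$. Also $\sum_vd(v)\psi(v)=0$, and $X$ has conductance at least $\eta/\Delta$. By Cheeger's inequality~\cite[Theorem~2.2]{Chung},
\[
3\zeta\ge\sum_{uv\in E(X)}(\psi(u)-\psi(v))^2\ge\frac{\eta^2}{2\Delta^2}\sum_vd(v)\psi(v)^2\ge\frac{\eta^2}{2\Delta^2}\Big(1-\frac{4\zeta}3\Big).
\]
So $\zeta\ge\eta^2/(7\Delta^2)$. With $\theta=(1-\eta^2/(7\Delta^2))^{1/4}$, it follows that $\|B^tf\|_2\le\theta^{t-1}\|f\|_2$ for every $f$ of sum zero supported on one class. Apply this to $\mathbf 1_\cT$ minus its average on its class, and take the inner product with $\mathbf 1_\cS$.
\end{proof}

By (H1), a non-backtracking walk in $G$ with fewer than $g$ edges is an induced path. The walk that closes our cycle is longer than this, and needs a separate argument.

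\begin{lemma}\label{lem:exact}
For all $\eta>0$ and $r\ge1$ there is $t_0=t_0(D,r)$ such that the following holds for large $N$. Let $X\subseteq G$ be a bipartite $\eta$-expander with $\delta(X)\ge3$. Let $Q,Q'$ be paths in $G$ with $r$ edges each, at distance at least $t_0$, whose last arcs $a,a'$ lie in the same class of $X$. Let $t$ be odd with $\frac12\log^2N\le t\le2\log^2N$. Then $G$ has an induced path with $t+2r-1$ edges that starts with $Q$, ends with the reverse of $Q'$, and has all its other edges in $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mix}, $P_s(b,b')=(1+o(1))/e(X)$ whenever $s\ge t/4$ and the arcs $b,b'$ lie in the appropriate classes. Let $w_0w_1\dots w_{t+1}$ be the random walk in $X$ started at $a=w_0w_1$ and conditioned on $w_{t+1}w_t=a'$. Extend it by $Q$ and $Q'$ to a non-backtracking walk $w_{1-r}\dots w_{t+r}$. This is an induced path unless some pair $i,j$ with $j\ge i+2$ \emph{clashes}, meaning that $w_j\in\Gamma(w_i)$. By (H1), a clash requires $j-i>g-1$.

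We use two observations. First, the probability of following a given walk is the product of $1/(d_X(w)-1)$ over its internal vertices $w$, and so is invariant under reversal. Consequently, if $x+y\le3t/4$, then the joint law of the first $x$ steps and the reversed last $y$ steps is at most twice the law of two independent unconditioned walks from $a$ and $a'$. Second, put $g'=\lfloor g/3\rfloor$. Whatever the past of an unconditioned walk, it is at a given vertex $z$ steps later with probability at most $2^{-\min\{z,g'\}}$. Indeed, distinct continuations of at most $g'$ steps end at distinct vertices.

Fix $i,j$ with $j-i>g-1$. If $j\le3t/4$, then $w_j$ comes at least $g'$ steps after both $w_i$ and $w_1$, so the pair clashes with probability at most $2(\Delta+1)2^{-g'}$. The same holds by symmetry if $i\ge t/4$. In the remaining case, put $x=\max\{i-1,0\}$ and $y=\max\{t-j,0\}$, so that $x+y\le t/2$. A clash requires $x+y+1\ge t_0$, and has probability at most $2(\Delta+1)\big(2^{-\max\{x,y\}}+2^{-g'}\big)$. Each pair $(x,y)$ arises from at most $(r+1)^2$ pairs $(i,j)$. The expected number of clashes is therefore at most
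\[
2(\Delta+1)\Big((r+1)^2\sum_{x+y\ge t_0-1}2^{-\max\{x,y\}}+(t+2r)^22^{-g'}\Big).
\]
This is less than one for large $t_0$ and $N$, since $2^{-g'}$ is at most a fixed negative power of $N$.
\end{proof}

\section{Large induced forests}\label{sec:forest}

The aim of this section is to find the paths from which the cycle will be built. For a nonempty subgraph $F\subseteq G$, define
\[
\omega_F(u)=\sum_{v\in\Gamma(u)}d_F(v),\qquad\omega(F)=\max_{u\in V(F)}\omega_F(u),\qquad R(F)=\frac{e(F)}{\omega(F)}.
\]
We call $\omega_F(u)$ the \emph{load} of $u$. It bounds the number of edges of $F$ that are lost when $\Gamma(u)$ is deleted.

\subsection{A subgraph with small loads}

\begin{lemma}\label{lem:load}
Every nonempty $H\subseteq G$ with $\delta(H)\ge400\log D$ has a subgraph $F$ with $\delta(F)\ge\log D$ and $R(F)\ge N/(1600D)$.
\end{lemma}

\begin{proof}
Write $L=\log D$, $x=v(H)$ and $m=e(H)\ge200Lx$. By (H3), $x\ge24LN/D$. Let $B$ consist of the $\lceil LN/D\rceil$ vertices of largest degree in $H$. By (H3), their degrees sum to at most $48Lx\le m/4$. So $H_1=H-B$ has at least $3m/4$ edges and maximum degree at most $d^*=mD/(4LN)$.

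For $1\le i\le d^*$, let $X_i=\{v:d_{H_1}(v)\ge i\}$. Then $\sum_i|X_i|\le2m$, and (H3) gives
\[
\sum_ud_{H_1}(u)\,\omega_{H_1}(u)=\sum_ud_{H_1}(u)^2+\sum_{i,j}e_G(X_i,X_j)\le2md^*+\frac{64m^2D}N+64Lmd^*\le\frac{81m^2D}N .
\]
Hence deleting the vertices of load greater than $400mD/N$ removes at most $m/4$ edges. Then repeatedly delete vertices of degree less than $L$, which removes at most $Lx\le m/4$ edges. The remaining graph $F$ has $e(F)\ge m/4$ and $\omega(F)\le400mD/N$.
\end{proof}

\subsection{Gaining a logarithmic factor}

Fix an integer $\ell$, and let $N$ be large in terms of $D$ and $\ell$.

\begin{defn}
An \emph{$\ell$-forest} in $F$ is a family $\cJ$ of pairwise anticomplete $\ell$-vertex paths in $F$. It is \emph{admissible} if $F-\Gamma(\cJ)$ has a nonempty subgraph of minimum degree at least $30$. We write $\varphi(F)$ for the largest number of vertices in an admissible $\ell$-forest, with $\varphi(F)=0$ if there is none.
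\end{defn}

By (H1), the paths of an $\ell$-forest are induced in $G$. The next lemma is an analogue for forests of the Ajtai--Koml\'os--Szemer\'edi bound on independent sets in triangle-free graphs~\cite{AKS}.

\begin{lemma}\label{lem:forest}
If $F\subseteq G$ is nonempty and $\delta(F)\ge\lambda\ge120$, then $\varphi(F)\ge\frac1{80}R(F)\log\lambda$.
\end{lemma}

\begin{proof}
Write $m=e(F)$, $\omega=\omega(F)$ and $R=R(F)$. Since $m\ge\gamma N$ and $\omega\le\Delta(\Delta+1)$, we have $R\ge4\ell$.

If an $\ell$-forest $\cJ$ has at most $R/2$ vertices, then $F-\Gamma(\cJ)$ has at least $m/2\ge30v(F)$ edges. It therefore has a subgraph of minimum degree at least $30$, which by (H1) contains an $\ell$-vertex path. Choosing paths greedily, we get $\varphi(F)\ge R/2-\ell\ge R/4$. This proves the lemma for $\lambda\le2^{16}$.

Now let $\lambda>2^{16}$, and assume inductively that the lemma holds for $\sqrt\lambda$. Let $\cJ$ be a largest admissible $\ell$-forest, with vertex set $J$, and suppose that $|J|<\frac1{80}R\log\lambda$. Every $u\in V(F)$ has $\omega_F(u)\ge\lambda d_F(u)$, so $d_F(u)\le\omega/\lambda$. Thus the degrees in $J$ sum to at most $m/4$. Moreover,
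\[
\sum_vd_F(v)\,|\Gamma(v)\cap J|=\sum_{u\in J}\omega_F(u)\le\frac{m\log\lambda}{80}.
\]
Delete $J$ and all vertices with more than $\frac1{20}\log\lambda$ neighbours in $J$. The resulting subgraph $F_1$ of $F$ has at least $m/2$ edges.

Discard each path of $\cJ$ independently with probability $1/128$, and let $\cJ'$ consist of the others. Each vertex of $F_1$ lies outside $\Gamma(\cJ')$ with probability at least $128^{-(\log\lambda)/20}\ge p$, where $p=\lambda^{-1/4}$. Using one more independent coin at each vertex, we obtain a random set $U\subseteq V(F_1)\setminus\Gamma(\cJ')$ that contains each vertex of $F_1$ with probability exactly $p$. Suppose that $T\subseteq V(F_1)$ is connected in $G$ and $|T|\le4$. By (H1), no path of $\cJ$ is adjacent to two vertices of $T$. Hence
\begin{equation}\label{eq:indep}
\PP(T\subseteq U)=p^{|T|}.
\end{equation}

\begin{claim}\label{clm:sub}
There is a random, possibly empty, subgraph $F'\subseteq F_1[U]$ with $\E\,e(F')\ge p^2m/8$, all of whose vertices have degree at least $\sqrt\lambda$ and load at most $8p^2\omega$ in $F'$.
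\end{claim}

\begin{proof}
Let $F_2=F_1[U]$. Fix an edge $uw$ of $F_1$ and condition on $u,w\in U$. The load $\omega_{F_2}(u)$ counts the pairs $(v,z)$ with $v\in\Gamma(u)$ and $vz\in E(F_2)$. There are at most $\omega$ such pairs in $F_1$, and at most $2d_F(u)+2d_F(w)\le4\omega/\lambda$ of them meet $\{u,w\}$. By~\eqref{eq:indep}, each of the others survives with conditional probability $p^2$. So the conditional expectation of $\omega_{F_2}(u)$ is at most $p^2\omega+4\omega/\lambda\le2p^2\omega$, and the same holds for $w$. By Markov's inequality, with conditional probability at least $1/2$ both loads are at most $8p^2\omega$.

Delete from $F_2$ all vertices of larger load. In expectation at least $p^2m/4$ edges remain. Then repeatedly delete vertices of degree less than $\sqrt\lambda$. The expected loss is at most $\sqrt\lambda\,p\,v(F)\le2m\lambda^{-3/4}\le p^2m/8$.
\end{proof}

The union of $\cJ'$ with an admissible $\ell$-forest in $F'$ is an admissible $\ell$-forest in $F$, and so is $\cJ'$ itself. By the maximality of $\cJ$, the induction hypothesis and Claim~\ref{clm:sub},
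\[
|J|\ge\frac{127}{128}|J|+\E\,\varphi(F')\ge\frac{127}{128}|J|+\frac{\log\sqrt\lambda}{80}\cdot\frac{\E\,e(F')}{8p^2\omega}\ge\frac{127}{128}|J|+\frac1{128}\cdot\frac{R\log\lambda}{80}.
\]
This contradicts our assumption on $|J|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:embed}}\label{sec:link}

We begin by passing to an expander $H\subseteq H_0$ with $\delta(H)\ge400\log D$. If $n$ is even, take a bipartite subgraph of $H_0$ of minimum degree at least $500\log D$, and let $H$ be any of the expanders that Lemma~\ref{lem:decompose} finds in it. If $n$ is odd, apply that lemma to $H_0$ with $\eps/2$. One of the resulting expanders cannot be made bipartite by deleting at most $\eps\gamma N/2$ edges. Call it $H$; by Lemma~\ref{lem:cover}, $\widetilde H$ is also an expander.

Set $\rho=\log\log D/(128000D)$. Let $\ell=6h$, where $h$ is a large integer to be chosen. Lemmas~\ref{lem:load} and~\ref{lem:forest} give an admissible $\ell$-forest $\cJ$ in $H$ with $M$ paths, where $\rho N\le M\ell\le N$. By admissibility, $H-\Gamma(\cJ)$ has a bipartite subgraph of minimum degree at least $15$. By Lemma~\ref{lem:decompose}, it contains a bipartite expander $X$ with $\delta(X)\ge9$.

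Thus, for some $\eta>0$ depending only on $D$ and $\eps$, the graph $X$ is a $2\eta$-expander, and $H$ (for even $n$) or $\widetilde H$ (for odd $n$) is a bipartite $\eta$-expander. Let $\theta$ be given by Lemma~\ref{lem:mix}. The constants $r,\beta,\kappa,t_0,t_1$ below depend only on $D$ and $\eps$. We choose $h$ large in terms of all of them, and then $N$ large in terms of $h$.

\subsection{Ports}

Fix a class $\Omega$ of arcs of $X$, and note that $|\Omega|\ge\gamma N$. If $n$ is odd, call every vertex of $H$ \emph{usable}. If $n$ is even, the usable vertices are those on the side of $H$ that contains the tails of the arcs in $\Omega$.

Choose an odd $r\ge3$ with $\theta^{2r-4}\Delta^2/\gamma\le\rho/100$. Let $v$ be a usable vertex on a path $P\in\cJ$. A \emph{port} at $v$ is a path in $H$ with $r$ edges that starts at $v$, whose first edge is not in $P$, and whose last arc lies in $\Omega$. By (H1), its union with $P$ is an induced tree in $G$.

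Let $\cS$ be the set of arcs of $H$ with usable tail from which no non-backtracking walk of $r-1$ steps ends in $\Omega$. Apply Lemma~\ref{lem:mix} to $\cS$ and $\Omega$. For even $n$ we do so in $H$. For odd $n$ we do so in $\widetilde H$, identifying the arcs of $H$ with one class of $\widetilde H$. Both graphs have at most $\Delta N$ edges, so
\[
|\cS|\le\theta^{2r-4}(\Delta N)^2/|\Omega|\le\rho N/100 .
\]
Hence all but at most $M\ell/100$ usable vertices of $\cJ$ have a port. Fix one port $Q_v$ at each vertex $v$ that has one, and ignore all others. Every vertex of $G$ then lies on at most $\Delta^{r+1}$ ports.

Orient each path of $\cJ$ and divide it into its first, middle and last thirds. Split each third into two \emph{blocks} of $h$ vertices, according to the parity of the position. A block is \emph{usable} if its vertices are. Each third has one usable block if $n$ is even, and two if $n$ is odd. Put $\beta=2^{-(r+1)(\Delta+1)}/4$.

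\begin{claim}\label{clm:ports}
There is $\cJ_1\subseteq\cJ$ with $|\cJ_1|\ge2M/5$ such that every usable block of every $P\in\cJ_1$ has at least $\beta h$ ports that are anticomplete to all other paths of $\cJ_1$.
\end{claim}

\begin{proof}
At most $12M/100$ paths have a usable block with fewer than $h/2$ ports. Let $P$ be any of the other paths. Retain each path of $\cJ$ independently with probability $1/2$. A given port of $P$ is anticomplete to all other retained paths with probability at least $4\beta$, because $\Gamma(Q_v)$ has at most $(r+1)(\Delta+1)$ vertices.

For distinct $u,v\in P$, no other path of $\cJ$ meets both $\Gamma(Q_u)$ and $\Gamma(Q_v)$. Indeed, such a path is anticomplete to $P$, and so would create a cycle of length at most $2\ell+2r$. The events above, for the different ports of $P$, are therefore independent of one another and of whether $P$ is retained. By Chernoff's inequality, with probability at least $0.99$ at least $\beta h$ of them occur in every usable block of $P$. Let $\cJ_1$ consist of the retained paths for which this happens. Its expected size is at least $0.88\cdot0.5\cdot0.99M\ge2M/5$.
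\end{proof}

From now on we use only the paths of $\cJ_1$ and the ports provided by Claim~\ref{clm:ports}. A \emph{link} from $P$ to $P'\ne P$ is an induced path of $G$ that starts with a port of $P$, ends with the reverse of a port of $P'$, and has all its other edges in $X$. Recall that $X$ is anticomplete to $\cJ$. It follows that the interior of a link is disjoint from the paths of $\cJ_1$, and is joined to them only by the first and last edges of the link.

\subsection{A long induced path}

Put $\kappa=\beta\rho/(100\Delta^{r+1})$ and choose an odd $t_1$ with $\theta^{t_1-1}\le\kappa/(2\Delta)$. A link is \emph{short} if it has $t_1+2r$ vertices and runs from the last third of one path to the first third of another.

\begin{claim}\label{clm:link}
Let $\cA,\cB\subseteq\cJ_1$ be disjoint, each of size at least $|\cJ_1|/3$, and let $|Z|\le(t_1+2r)M$. Then some short link from a path of $\cA$ to a path of $\cB$ is anticomplete to $Z$.
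\end{claim}

\begin{proof}
We have $|\Gamma(Z)|\le(\Delta+1)(t_1+2r)N/\ell$, and we may make the coefficient of $N$ as small as we like by the choice of $h$. The last thirds of the paths in $\cA$ have at least $\beta h|\cJ_1|/3\ge\beta\rho N/45$ ports, of which at most $\Delta^{r+1}|\Gamma(Z)|$ meet $\Gamma(Z)$. So the last arcs of the other ports form a set $\cS\subseteq\Omega$ of size at least $\kappa N$. In the same way, the first thirds of the paths in $\cB$ give a set $\cT$ of at least $\kappa N$ reversed last arcs. By Lemma~\ref{lem:mix}, applied in $X$,
\[
\sum_{a\in\cS,\,b\in\cT}P_{t_1}(a,b)\ge\frac{\kappa^2N}{2\Delta}.
\]
By double stochasticity, the walks meeting $\Gamma(Z)$ contribute at most $2\Delta(t_1+1)|\Gamma(Z)|$ to this sum, which is less than the right-hand side. Thus some walk from $\cS$ to $\cT$ avoids $\Gamma(Z)$. Adding the two ports gives a non-backtracking walk on $t_1+2r$ vertices, which is an induced path by (H1).
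\end{proof}

We now use depth-first search, in the manner of~\cite{BKS}. We maintain a partition of $\cJ_1$ into a set $\cA$ of finished paths, a stack, and a set $\cB$ of unvisited paths, starting from $\cB=\cJ_1$. Let $Z$ denote the union of all links created so far. If the stack is empty, move any path of $\cB$ onto it. Otherwise, look for a short link that is anticomplete to $Z$ and runs from the top of the stack to some $P'\in\cB$. If there is one, create it and move $P'$ onto the stack. If there is none, move the top of the stack to $\cA$.

Each move decreases $|\cB|-|\cA|$ by one, so at some time $|\cA|=|\cB|$. Since $Z$ only grows and $\cB$ only shrinks, no short link from $\cA$ to $\cB$ is then anticomplete to $Z$. By Claim~\ref{clm:link}, $|\cA|<|\cJ_1|/3$, so the stack consists of paths $P_1,\dots,P_s$ with $s\ge2M/15$. Join them by their links and trim the unused ends. We obtain a path $W\subseteq H$ that is induced in $G$ and contains the middle third of every $P_i$.

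\subsection{Closing the cycle}

Keep the final set $Z$. Apply Lemma~\ref{lem:prune} to $\Gamma(Z)\cap V(X)$. This gives a set $Y\supseteq\Gamma(Z)$ with
\[
|Y|\le2(\Delta+1)(t_1+2r)M
\]
such that $X'=X-Y$ has minimum degree at least $5$. For large $h$ we have $\Delta|Y|\le\eta\gamma N$, so $X'$ is an $\eta$-expander. Indeed, sets of size at most $\gamma N$ expand by~\eqref{eq:small}, and a larger set $S$ loses at most $\eta|S|$ of its boundary edges in $X$.

Call a port \emph{free} if it avoids $Y$. Call $P_i$ \emph{spoiled} if some usable block in its middle third has fewer than $\beta h/2$ free ports. The number of spoiled paths is at most $2\Delta^{r+1}|Y|/(\beta h)\le s/100$.

Let $x_i$ be the position on $W$ of the first vertex of the middle third of $P_i$. Then $\ell/3\le x_{i+1}-x_i\le2\ell$. Put $n'=n-\lceil\log^2N\rceil>0$. For $i\le s/2$ we have $x_s-x_i\ge s\ell/6\ge\rho N/45\ge n$, so there is a least index $i^*$ with $x_{i^*}\ge x_i+n'$. The map $i\mapsto i^*$ takes each value at most seven times. Hence we can choose $i\le s/2$ such that neither $P_i$ nor $P_{i^*}$ is spoiled.

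Let $t_0$ be given by Lemma~\ref{lem:exact}. Choose a free port $Q_u$ in the middle third of $P_i$. Then choose a free port $Q_v$ in the middle third of $P_{i^*}$ such that
\begin{itemize}
\item the distance $d$ from $u$ to $v$ along $W$ has the same parity as $n$, and
\item $Q_v$ is at distance at least $t_0$ from $Q_u$ in $G$.
\end{itemize}
For odd $n$, both blocks are usable, and we meet the first condition by choosing the right one. For even $n$, it holds because $u$ and $v$ lie on the same side of $H$. The second condition excludes at most $(r+1)\Delta^{t_0+r+1}<\beta h/2$ vertices $v$.

Since $|d-n'|\le3\ell$, the number $t=n-d-2r+1$ is odd and equals $(1+o(1))\log^2N$. Lemma~\ref{lem:exact}, applied in $X'$, gives a link from $u$ to $v$ with $n-d$ edges. This link avoids $Y$, so it is anticomplete to all the links in $W$. Together with the part of $W$ between $u$ and $v$, it forms a cycle of length $n$ in $H$ that is induced in $G$.
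\qed

\section{Proofs of the upper bounds}\label{sec:upper}

Since $\Rind(C_n;k)$ is nondecreasing in $k$, we may assume that $k$ is large. In both proofs, $G$ is a $D$-host on $N=\lceil10^7Dn/\log\log D\rceil$ vertices. For large $n$, the length $n$ lies in the range of Theorem~\ref{thm:embed}, and
\begin{equation}\label{eq:edges}
e(G)\le DN=O\Big(\frac{D^2}{\log\log D}\Big)n .
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:odd}]
Take $D=10^5k2^k$ and $\eps=1/(4k2^k)$. Then $k/2\le\log D\le k$, so~\eqref{eq:edges} is the required bound. Suppose that some $k$-edge-colouring of $G$ has no monochromatic induced $C_n$.

For each colour $i$, repeatedly delete vertices of degree less than $1000k$ from its colour class, and let $H_i$ be the subgraph that remains. Assign each deleted edge to the end that was deleted first. By Theorem~\ref{thm:embed}, $V(H_i)$ has a partition $A_i^0\cup A_i^1$ with at most $\eps N$ edges of $H_i$ inside the parts.

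We now use a weighted pigeonhole argument, in the spirit of Katona and Szemer\'edi~\cite{KS}. Let $V_t$ be the set of vertices that lie outside exactly $t$ of the graphs $H_i$. As $\sum_{t\ge0}\frac14(\frac34)^t=1$, there is a $t$ with $|V_t|\ge\frac14(\frac34)^tN$. For $x\in\{0,1\}^k$, let
\[
U=\{v\in V_t:\ v\in A_i^{x_i}\text{ for every $i$ with }v\in V(H_i)\}.
\]
For a uniformly random $x$, each vertex of $V_t$ lies in $U$ with probability $2^{t-k}$. So we may fix $x$ with $|U|\ge\frac14(\frac32)^t2^{-k}N$.

An edge of colour $i$ inside $U$ either lies inside $A_i^{x_i}$ or is assigned to a vertex of $U\setminus V(H_i)$. Hence
\[
e(G[U])\le k\eps N+1000kt|U|\le(1+1000kt)|U| .
\]
On the other hand, $|U|\ge100N\log D/D$, so (H4) gives
\[
e(G[U])\ge\frac{D|U|^2}{8N}\ge3125k\Big(\frac32\Big)^t|U| .
\]
These bounds are incompatible, since $(3/2)^t\ge\max\{1,t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
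Take $D=\lceil10^5k\log k\rceil$, so that~\eqref{eq:edges} is the required bound. By (H4), the most frequent colour in any $k$-edge-colouring of $G$ has at least $DN/(8k)\ge1000N\log D$ edges. It therefore contains a subgraph of minimum degree at least $1000\log D$, and Theorem~\ref{thm:embed} applies.
\end{proof}

\section{Concluding remarks}

We mention two problems that remain open.

\smallskip
\noindent\textbf{The ordinary size--Ramsey number.}
Our results also determine the base of the exponential in the non-induced setting. Let $n$ be odd, let $q=2^{k-1}$, and suppose that $e(G)\le q^2(n-1)/8$. The vertices of degree less than $q/2$ split into $q/2$ independent sets, and the others into $q/2$ sets of size less than $n$. The colouring from Section~\ref{sec:lower} then has no monochromatic $C_n$. Thus, for large odd $n$,
\[
\frac{4^k}{32}(n-1)<\widehat R(C_n;k)\le\Rind(C_n;k)=O\Big(\frac{4^kk^2}{\log k}\Big)n .
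\]

\begin{question}
Is $\widehat R(C_n;k)=\Theta(4^k)n$ for all sufficiently large odd $n$?
\end{question}

\smallskip
\noindent\textbf{Shorter cycles.}
Our proof of the upper bound needs $n_0(k)$ to be very large. Some lower bound on $n$ is necessary, because Steiner~\cite{Steiner} showed that the $k$-colour Ramsey number of any fixed odd cycle grows faster than exponentially in $k$.

\begin{question}
Does Theorem~\ref{thm:odd} hold with $n_0(k)$ polynomial in $k$?
\end{question}

\end{document}
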